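# Two-Stroke Shellsort: A Worst-Case Optimal Shell-Type Sorting Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract**

We describe **two-stroke Shellsort**, a deterministic algorithm that alternates groups of bubble passes with groups of insertion passes. It sorts every input using $O((\log n/\log\log n)^2)$ passes of $O(n)$ comparisons each. For Shellsort and its bubble-pass and shaker-pass variants, the best worst-case bound has been Pratt's $O(n\log^2 n)$ since 1972. Our algorithm improves this bound and matches the $\Omega(n(\log n/\log\log n)^2)$ lower bound of Poonen, Plaxton, and Suel, which determines the worst-case complexity of this family of algorithms. The method adapts Goodrich's random matchings between regions. We restrict the matchings to shifts, and we show that a single random choice of shifts then works for all inputs at once. We also give explicit shifts. The case in which only insertion passes are allowed remains open.

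## 1 Introduction

Vaughan Pratt's thesis [15] appeared in February 1972, and its bound is still the best worst-case guarantee known for Shellsort [17]. The algorithm processes an array, $A[1..n]$, in a series of passes, each with an offset that is fixed in advance. An ***insertion pass*** with offset $h$ is the following:

**for** $y=h+1$ to $n$ **do**
  $z\leftarrow y$
  **while** $z>h$ and $A[z-h]>A[z]$ **do** exchange $A[z-h]$ with $A[z]$, and set $z\leftarrow z-h$.

This sorts each ***chain*** $A[y],A[y+h],A[y+2h],\ldots$, and the resulting array is called ***$h$-sorted***. Replacing "while" by "if" gives the ***bubble pass*** of Dobosiewicz [5], which is the pass used in comb sort. Following a bubble pass by its right-to-left mirror image gives the ***shaker pass*** of Incerpi and Sedgewick [10]. These two kinds of pass always take linear time, but they need not leave the array $h$-sorted.

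We call an algorithm ***Shell-type*** if it consists of passes whose offsets depend only on $n$, where a pass with offset $h$

1. moves keys only by compare-exchanges between positions $h$ apart,
2. makes at least $(n-h)/2$ comparisons, and
3. leaves a $t$-sorted array $t$-sorted, for every $t$.

The offsets need not decrease. Any mixture of insertion, bubble, and shaker passes is Shell-type (see Lemma 3.1). The question we study is how fast a Shell-type algorithm can be in the worst case.

### 1.1 Worst-Case Bounds

Pratt [15] uses all offsets of the form $2^i3^j$. There are $\Theta(\log^2 n)$ of them, and each pass takes linear time, whichever of the three kinds it is. Chazelle's generalization (see [16]) replaces 2 and 3 by $a$ and $a+1$. It divides the number of passes by about $\log^2 a$, but it multiplies the bound on each pass by about $a^2$, so it gains nothing overall.

In the other direction, Plaxton, Poonen, and Suel [12, 13, 14] prove that Shellsort needs $\Omega(n(\log n/\log\log n)^2)$ time for every offset sequence. Poonen [14] extends the method to related algorithms, including shaker sort. Cypher [4] proves a lower bound of $\Omega(n\log^2 n/\log\log n)$ for Shellsort networks with decreasing offsets. Recent work of Zang [18] and of Zhao and Ni [19] gives stronger lower bounds for particular families of offsets, but leaves the general bounds unchanged. Thus, a gap of $(\log\log n)^2$ has stood since 1992, and we know of no earlier Shell-type algorithm with a worst-case time of $o(n\log^2 n)$.

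#### 1.1.1 Randomized Relatives

More is possible if one leaves this setting. Goodrich's randomized Shellsort [8] compares neighboring regions of the array along random matchings, and it sorts any one input in $O(n\log n)$ time with very high probability. His zig-zag sort [9] achieves this time deterministically, using halvers. Neither is Shell-type, since their passes do not have a single offset.

Du and Wan [6] and, independently, Pang (see [11]) have recently shown that ordinary Shellsort can run in $O(n\log n)$ time on average. The lower bound above rules out such a guarantee for an input that is chosen after the offsets.

### 1.2 Our Results

We close the gap for Shell-type algorithms: **their optimal worst-case running time is $\Theta(n(\log n/\log\log n)^2)$.** Our algorithm makes $O((\log n/\log\log n)^2)$ passes, each with at most $29n$ comparisons (Theorem 4.3). Random offsets work with very high probability, and so do the explicit offsets of Section 5. If the offsets are required to be non-increasing, we obtain $O(n\log^2 n/\log\log n)$, which also improves on Pratt's bound (Theorem 4.4). The lower bound is not new in substance, but we prove it in Section 6 so that it visibly covers the class defined above.

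We take our plan from Goodrich [8]: match neighboring regions at random, shrink the regions geometrically, and follow the ***dirtiness*** of zero-one inputs from one scale to the next. A Shell-type pass can only match regions by a shift. This leaves too few random bits for a union bound over inputs. On the other hand, such a pass commutes with translations of the array, and so the number of out-of-order pairs at any given distance can never increase. We use this fact to charge a whole group of passes against the one array that they produce. A union bound over Fourier frequencies then replaces the union bound over inputs.

The two kinds of pass have complementary roles. Bubble passes are cheap even when their offset is much smaller than the typical displacement of a key, but they may leave a few keys far from home. Insertion passes bring in those keys, and they are cheap once the typical displacement is below their offset. Alternating the two lets us shrink the scale by a factor of $\log^{\Omega(1)} n$ with only $O(\log n/\log\log n)$ passes.

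We should be clear about the scope of the result. It does not determine the complexity of Shellsort with insertion passes alone. The insertion passes also keep the algorithm from being data-oblivious. Finally, the improvement is asymptotic, and we make no claim for practical values of $n$.

## 2 Two-Stroke Shellsort

Throughout, logarithms are base 2, $L=\log n$, and $n$ is sufficiently large. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer, $\{\theta\}$ for its fractional part, and $z_+$ for $\max\{z,0\}$.

We assume that the keys are $1,\ldots,n$. Equal keys cause no difficulty: break ties arbitrarily, and observe that forgetting the tie-breaking commutes with every pass and adds no inversions.

### 2.1 Random Shifts Between Regions

Cut the array into regions of length $H$, and say that position $y$ lies in ***column*** $y \bmod H$. For $0\le d<H$, a pass with offset $H+d$ matches column $c$ of each region with column $c+d$ of a nearby region. We need a short list of shifts that connects the columns well.

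Let $D$ be a list of $m$ elements of $\{0,\ldots,H-1\}$, with repetitions allowed. We say that $D$ is ***$\gamma$-spreading*** for $H$ if

$$\frac1m\sum_{d\in D}4\sin^2(\pi bd/H)\ \ge\ \gamma\qquad\text{for } b=1,\ldots,H-1 .$$

This is a spectral gap condition for a Cayley graph of $\mathbb Z_H$. The next lemma is a variant, for short lists, of the fact that random Cayley graphs expand [2]. We use the inequality $4\sin^2(\pi\theta)\ge16\|\theta\|^2$.

**Lemma 2.1 (Random-Shift Lemma)** *Let $0<\eta<1/12$, and let $H\ge1/\eta$ be prime. A list of $m$ independent uniform shifts is $8\eta^2$-spreading for $H$, except with probability at most $H(12\eta)^{m/2}$.*

**Proof:** Fix $b$. Since $bd$ is uniform modulo $H$, we have $\|bd/H\|<\eta$ with probability at most $(2\eta H+1)/H\le3\eta$. The probability that this happens for at least half of the shifts is at most $2^m(3\eta)^{m/2}=(12\eta)^{m/2}$. Otherwise, the average in the definition is at least $16\eta^2/2$. The lemma follows by a union bound over $b$. ∎

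### 2.2 The Core Algorithm

Set

$$k=\lceil 4L/\log L\rceil,\qquad m=100k,\qquad \gamma=L^{-1/12},\qquad R=\gamma^{3/2}m^{1/4}/4 .$$

For large $n$, we have $2L^{1/9}\le R\le\sqrt L$. The core algorithm is shown in Figure 1. The integers $H$ and $G$ are called ***scales***. They are fixed in advance, and they may be chosen anywhere in the stated intervals. For each scale $H$, we let $D_H$ be a $\gamma$-spreading list of $m$ shifts, and likewise for $G$. A pass with offset at least $n$ does nothing.

> Let $H$ be an integer in $[n,2n]$.
> **while** $H\ge\sqrt L$ **do**
>   **do** a *bubble stroke* at scale $H$:
>     **for** each $d\in D_H$, perform bubble passes with offsets $H+d$ and $H$.
>   Let $G$ be an integer in $[H/\gamma,\,2H/\gamma]$.
>   **do** an *insertion stroke* at scale $G$:
>     Perform an insertion pass with offset $G$.
>     **for** each $d\in D_G$, perform insertion passes with offsets $G+d$ and $2G-d$.
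>   Replace $H$ by an integer in $[H/R,\,2H/R]$.

Figure 1: The core of two-stroke Shellsort.

Each iteration makes $4m+1$ passes and divides $H$ by at least $L^{1/9}$. Hence, there are $O(L/\log L)$ iterations and $O((L/\log L)^2)$ passes.

To obtain the lists at random, choose every scale to be prime, which Bertrand's postulate allows. Apply Lemma 2.1 with $\eta=\sqrt{\gamma/8}$. For large $n$, we have $12\eta\le L^{-1/40}$, so $(12\eta)^{m/2}\le n^{-5}$. The strokes use fewer than $n$ scales, all between $\sqrt L\ge 1/\eta$ and $n^2$. Thus, all the lists are $\gamma$-spreading with probability at least $1-n^{-2}$. Note that this event does not involve the input.

### 2.3 Adding a Cleanup Phase

After the core algorithm, we perform $\lceil L\sqrt m\,\rceil$ bubble passes with offset 1. These are $O(L^{3/2})$ passes, so they do not affect the asymptotic count.

## 3 Analyzing the Two Strokes

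In this section, $m\ge1$ and $0<\gamma\le1$ are arbitrary, and the passes of a stroke may be performed in any order.

### 3.1 Dirtiness and Moment

A ***binary sequence*** is a map $x:\mathbb Z\to\{0,1\}$ that is 0 far enough to the left and 1 far enough to the right. Passes act on binary sequences in the obvious way, and each makes only finitely many exchanges.

For $1\le\kappa<n$, the ***threshold sequence*** $x^{(\kappa)}$ of $A$ has a one at $y\in[1,n]$ exactly when $A[y]>\kappa$. We extend it by zeroes on the left and by ones on the right. No compare-exchange moves this padding. Hence, applying a pass to $A$ applies the same pass to each of its threshold sequences. Also, $A$ is $t$-sorted if and only if all of its threshold sequences are.

Each binary sequence, $x$, has a unique ***crossover*** point, $\kappa$, such that the number of ones at positions $y\le\kappa$ equals the number of zeroes at positions $y>\kappa$. We call these positions ***dirty***. The crossover point of $x^{(\kappa)}$ is $\kappa$, and exchanges do not change it. We use three measures of disorder:

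- The ***dirtiness***, $M(x)$, is the number of dirty positions.
- The ***moment***, $U(x)$, is the sum of $|y-\kappa-\frac12|$ over the dirty positions $y$.
- The ***$t$-descent count***, $I_t(x)$, is the number of $y$ with $x_y=1$ and $x_{y+t}=0$.

An exchange moves a one to the right and a zero to the left, so it never increases $M$. If $s$ is the sorted sequence with crossover point $\kappa$, then

$$U(x)=\sum_y\left(y-\kappa-\tfrac12\right)(s_y-x_y).$$

Therefore, *an exchange at distance $h$ decreases $U$ by exactly $h$.*

### 3.2 The Monotonicity Property

The following lemma is a quantitative form of the classical fact that $h$-sorting preserves $t$-sortedness [7]. Its proof is the contraction argument of Crandall and Tartar [3].

**Lemma 3.1 (Monotonicity Lemma)** *No insertion, bubble, or shaker pass increases $I_t$, for any $t\ge1$.*

**Proof:** Identify a binary sequence with its set of ones, and let $P$ be the pass. On any finite collection of sequences, $P$ agrees with one fixed network of compare-exchanges on a sufficiently long window. Hence, if $X\subseteq Y$, then $PX\subseteq PY$ and $|PY\setminus PX|=|Y\setminus X|$. For arbitrary $X$ and $Y$, it follows that

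$$|PX\setminus PY|\ \le\ |P(X\cup Y)\setminus PY|\ =\ |(X\cup Y)\setminus Y|\ =\ |X\setminus Y| .$$

Now take $Y=X-t$, so that $|X\setminus Y|=I_t(X)$. Since $P$ commutes with translations, $PY=PX-t$, and the left side is $I_t(PX)$. ∎

### 3.3 The Spreading Property

We next record the standard consequences of a spectral gap.

**Lemma 3.2** *Let $D$ be a $\gamma$-spreading list of $m$ shifts for $H$, and let $f:\mathbb Z_H\to\mathbb R$ have sum zero. Then*

$$\gamma\sum_c f(c)^2\le\frac1m\sum_{d\in D}\sum_c\big(f(c+d)-f(c)\big)^2
\quad\text{and}\quad
\frac\gamma2\sum_c|f(c)|\le\frac1m\sum_{d\in D}\sum_c|f(c+d)-f(c)| .$$

**Proof:** Taking the difference along $d$ multiplies the $b$-th Fourier coefficient by a number of squared modulus $4\sin^2(\pi bd/H)$. The first inequality follows from Parseval's identity.

Apply it to $1_S-|S|/H$, for a set $S\subseteq\mathbb Z_H$, to get

$$\frac1m\sum_{d\in D}\sum_c|1_S(c+d)-1_S(c)|\ \ge\ \frac{\gamma|S|(H-|S|)}{H}\ =\ \frac{\gamma}{2H}\sum_{c,c'}|1_S(c)-1_S(c')| .$$

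Integrating over the level sets, $S=\{f>\lambda\}$, gives the same inequality between the outer expressions with $f$ in place of $1_S$. Finally, $\sum_{c'}|f(c)-f(c')|\ge H|f(c)|$, since $f$ has sum zero. ∎

We apply this lemma to the heights of the columns, which also appear in Pang's average-case analysis [11]. Let $x$ be $H$-sorted, and translate it so that its crossover point is 0. For $c\in\{1,\ldots,H\}$, define the ***height***, $\delta_c$, by the condition that the first one in column $c$ is at position $c+H\delta_c$. We read subscripts modulo $H$.

**Lemma 3.3 (Height Lemma)** *If $x$ is $H$-sorted, then*

$$\sum_c\delta_c=0,\qquad M(x)=\sum_c|\delta_c|,\qquad U(x)\le H\sum_c\delta_c^2 .$$

*Moreover, for $1\le h\le2H$,*

$$\sum_c(\delta_{c+h}-\delta_c-2)_+\le I_h(x).$$

**Proof:** Column $c$ contains $\delta_c$ dirty zeroes if $\delta_c\ge0$, and $|\delta_c|$ dirty ones otherwise. Each of them is within distance $H|\delta_c|$ of $1/2$. This proves the first three claims.

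For the last claim, write $c+h=c'+jH$, with $c'\in\{1,\ldots,H\}$ and $j\in\{0,1,2\}$. Position $c+iH$ holds a one when $i\ge\delta_c$. The position $h$ to its right holds a zero when $i+j<\delta_{c'}$. So column $c$ contributes exactly $(\delta_{c'}-\delta_c-j)_+$ to $I_h(x)$. ∎

### 3.4 The Bubble Stroke

A bubble stroke turns a weak bound on the moment into a strong bound on the dirtiness.

**Lemma 3.4 (Bubble-Stroke Lemma)** *Suppose $U(x)\le\sqrt m\,H^2$, and let $x'$ be the result of a bubble stroke at scale $H$. Then $M(x')\le14H/\gamma$.*

**Proof:** Write $U=U(x)$. We proceed in three steps.

*Step 1: $x'$ has few descents.* Consider a bubble pass with offset $h$ that starts from a sequence $w$. Suppose that $w_y=1$ and $w_{y+h}=0$. When these two positions are compared, position $y$ holds the maximum of a prefix of its chain, which is a one, and position $y+h$ is still untouched. So they are exchanged.

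Thus, the pass makes at least $I_h(w)$ exchanges, and $I_h(w)\ge I_h(x')$ by the Monotonicity Lemma (3.1). Every exchange in the stroke decreases the moment by at least $H$. Summing over the $2m$ passes, we get

$$I_H(x')+\frac1m\sum_{d\in D_H}I_{H+d}(x')\ \le\ \frac{U}{mH}. \tag{1}$$

*Step 2: $x'$ is nearly $H$-sorted.* For the analysis only, let $\tilde x$ be the result of applying an insertion pass with offset $H$ to $x'$. Suppose that $x'$ and $\tilde x$ differ in $2\mu_c$ positions of column $c$. In $x'$, these positions hold $\mu_c$ ones followed by $\mu_c$ zeroes, so the pass makes at least $\mu_c^2$ exchanges in this column. Each exchange decreases the moment by $H$; hence, $\sum_c\mu_c^2\le U/H$.

A column with $\mu_c>0$ contains an $H$-descent, so there are at most $U/(mH)$ such columns, by (1). By the Cauchy–Schwarz inequality, the number of positions in which $x'$ and $\tilde x$ differ is

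$$2\sum_c\mu_c\ \le\ 2\sqrt{\frac{U}{mH}\cdot\frac UH}\ =\ \frac{2U}{H\sqrt m}\ \le\ 2H. \tag{2}$$

*Step 3: $\tilde x$ is nearly clean.* Let $\delta_c$ denote the heights of $\tilde x$. For each $d\in D_H$, the differences $\delta_{c+d}-\delta_c$ sum to zero. So, by Lemmas 3.3 and 3.1,

$$\sum_c|\delta_{c+d}-\delta_c|\ =\ 2\sum_c(\delta_{c+d}-\delta_c)_+\ \le\ 2I_{H+d}(\tilde x)+4H\ \le\ 2I_{H+d}(x')+4H .$$

By (1), the average of the right side over $d$ is at most $2U/(mH)+4H\le6H$. The second inequality of Lemma 3.2 now gives $M(\tilde x)=\sum_c|\delta_c|\le12H/\gamma$. Together with (2), this yields $M(x')\le12H/\gamma+2H\le14H/\gamma$. ∎

### 3.5 The Insertion Stroke

Small dirtiness does not imply a small moment, since a few dirty positions may be very far from the crossover point. The insertion stroke takes care of these.

**Lemma 3.5 (Insertion-Stroke Lemma)** *If $x'$ is the result of an insertion stroke at scale $G$ on any binary sequence, then $U(x')\le4G^2/\gamma$.*

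**Proof:** Each pass of the stroke makes the descent count for its own offset zero, and by Lemma 3.1 that count stays zero. So $x'$ is $G$-sorted, and $I_{G+d}(x')=I_{2G-d}(x')=0$ for every $d\in D_G$.

Let $\delta_c$ denote the heights of $x'$ at scale $G$. By Lemma 3.3, we have $\delta_{c+d}-\delta_c\le2$ and $\delta_{c-d}-\delta_c\le2$ for all $c$. That is, $|\delta_{c+d}-\delta_c|\le2$. The first inequality of Lemma 3.2 gives $\sum_c\delta_c^2\le4G/\gamma$, and Lemma 3.3 then gives $U(x')\le4G^2/\gamma$. ∎

## 4 Analyzing the Core Algorithm

We now return from binary sequences to the array, $A$.

### 4.1 A Zero-One Bound on Running Time

The cost of an insertion pass is not determined by any one threshold sequence, but it can be bounded using all of them. The estimate by total displacement in the next proof is standard (e.g., see [11]).

**Lemma 4.1** *If every threshold sequence of $A$ has dirtiness at most $M$, then an insertion pass with offset $h$ makes at most $n+2nM/h$ comparisons.*

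**Proof:** Position $y$ is dirty in exactly $|A[y]-y|$ threshold sequences, so $\sum_y|A[y]-y|\le nM$.

The number of comparisons is at most $n$ plus the number of inversions within chains. Consider such an inversion, with $y<y'$ and $A[y]>A[y']$. Then

$$(A[y]-y)+(y'-A[y'])>y'-y,$$

so one of the two terms on the left exceeds $(y'-y)/2$. Charge the inversion to the corresponding position. A position $z$ is charged only for partners on one side of it, as determined by the sign of $A[z]-z$. These partners lie in its chain, at distance less than $2|A[z]-z|$. Hence, $z$ is charged at most $2|A[z]-z|/h$ times. Summing over $z$ proves the lemma. ∎

### 4.2 An Inductive Argument

**Claim 4.2** *Whenever the loop condition in Figure 1 is tested, every threshold sequence of $A$ has moment at most $\sqrt m\,H^2$. Moreover, every insertion pass makes at most $29n$ comparisons.*

**Proof:** Initially, each moment is at most $n^2\le H^2$. Suppose the bound on moments holds at the start of an iteration.

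After the bubble stroke, every threshold sequence has dirtiness at most $14H/\gamma$, by Lemma 3.4. This remains true throughout the insertion stroke, since exchanges do not increase dirtiness. The offsets of that stroke are at least $G\ge H/\gamma$. So, by Lemma 4.1, each of its passes makes at most $n+28n$ comparisons.

After the insertion stroke, Lemma 3.5 bounds every moment by

$$\frac{4G^2}{\gamma}\ \le\ \frac{16H^2}{\gamma^3}\ =\ \sqrt m\left(\frac HR\right)^2 .$$

The next value of $H$ is at least $H/R$, which completes the induction. ∎

**Theorem 4.3** *If its lists of shifts are $\gamma$-spreading, then two-stroke Shellsort sorts every array of $n$ keys using $O((\log n/\log\log n)^2)$ passes, each of which makes at most $29n$ comparisons. Randomly chosen lists have this property, simultaneously for all inputs, with probability at least $1-n^{-2}$.*

**Proof:** We bounded the number of passes and the probability in Section 2. Claim 4.2 bounds the cost of the insertion passes, and a bubble pass makes fewer than $n$ comparisons.

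When the loop ends, $H<\sqrt L$, so every threshold sequence has moment less than $L\sqrt m$. A bubble pass with offset 1 decreases the moment of an unsorted sequence by at least 1. Therefore, the cleanup phase sorts all the threshold sequences, and with them $A$. ∎

### 4.3 Non-Increasing Offsets

In Figure 1, the offsets go back up at each insertion stroke. We can avoid this at the cost of one factor of $\log\log n$.

**Theorem 4.4** *There is a sequence of $O(\log^2 n/\log\log n)$ bubble and insertion passes, with non-increasing offsets, that sorts every array of $n$ keys using $O(n)$ comparisons per pass.*

**Proof:** Use Figure 1 and the cleanup phase with the parameters

$$m=\lceil5L\rceil,\qquad \gamma=1/288,\qquad R=\gamma^{1/2}m^{1/4},$$

and choose $G$ in $[H/4,H/2]$ instead. Take all scales to be prime. Lemma 2.1, with $\eta=1/48$, shows that $\gamma$-spreading lists exist. Perform the passes of each stroke in non-increasing order of offset.

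The offsets of the bubble stroke lie in $[H,2H)$, and those of the insertion stroke lie in $[H/4,H]$. The offsets of the next bubble stroke are less than $4H/R\le H/4$. So the whole sequence is non-increasing.

The induction of Claim 4.2 goes through, since $4G^2/\gamma\le H^2/\gamma=\sqrt m\,(H/R)^2$. Each insertion pass makes at most $n+112n/\gamma=O(n)$ comparisons, by Lemmas 3.4 and 4.1. Since $R=\Theta(L^{1/4})$, there are $O(L/\log L)$ iterations, with $O(L)$ passes in each. The cleanup phase is analyzed as before. ∎

## 5 Implementation with Explicit Offsets

The randomness in Theorem 4.3 can be removed. The construction below uses many small primes, in the spirit of the thin sets of Ajtai *et al.* [1]. We use the parameters of Section 2.2.

Let $p_1,\ldots,p_k$ be the first $k$ primes that are at least $L$. For large $n$, they are all at most $L^2$, by Chebyshev's estimates. Let $q=\lceil L^{1/25}\rceil$. Given a scale $H$, form a list of $2k$ ***seeds***, consisting of $k$ copies of 1 and the numbers $\lfloor H/p_1\rfloor,\ldots,\lfloor H/p_k\rfloor$. Let $D_H$ consist of the $m=100k$ shifts

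$$e\,q^i \bmod H,\qquad\text{for each seed } e \text{ and } 0\le i<50 .$$

**Lemma 5.1** *For $2\le H\le n^2$, the list $D_H$ is $L^{-1/12}$-spreading for $H$.*

**Proof:** Fix a nonzero residue, $b$, and represent it so that $1\le|b|\le H/2$. We first show that at least $k/2$ seeds satisfy

$$\|be/H\|\ge\frac1{2L^2}. \tag{3}$$

If $|b|/H\ge1/(2L^2)$, then the $k$ copies of 1 satisfy (3). Otherwise, consider $e=\lfloor H/p_j\rfloor$. We have $|be/H-b/p_j|\le|b|/H<1/(2L^2)$. If $p_j$ does not divide $b$, then $\|b/p_j\|\ge1/L^2$, and (3) follows. Since $|b|\le n^2$, at most $2L/\log L\le k/2$ of the primes divide $b$.

Next, let $\theta=be/H$ satisfy (3). We claim that $\|q^i\theta\|\ge1/(2q)$ for some $0\le i<50$. If not, then $\|q^{i+1}\theta\|=q\|q^i\theta\|<1/2$ for every such $i$. This gives $q^{50}\|\theta\|<1/2$, which contradicts (3), since $q^{50}\ge L^2$.

Thus, at least $k/2$ of the $100k$ shifts have $4\sin^2(\pi bd/H)\ge4/q^2$. The average over all the shifts is at least

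$$\frac1{50q^2}\ \ge\ \frac1{200L^{2/25}},$$

and this exceeds $L^{-1/12}$ for large $n$. ∎

With these lists, we may take every scale to be a power of two. All the offsets can then be computed in $\operatorname{polylog}(n)$ time, which gives us the following.

**Corollary 5.2** *There is an explicit deterministic Shell-type algorithm whose worst-case running time is $O(n(\log n/\log\log n)^2)$.*

## 6 The Matching Lower Bound

The next theorem is the bound of Plaxton, Poonen, and Suel [12, 13, 14], stated for the class defined in Section 1. As in their work, the idea is to build an input that is already sorted for all the large offsets and still has many inversions.

**Theorem 6.1** *Every Shell-type sorting algorithm makes $\Omega(n(\log n/\log\log n)^2)$ comparisons on some input.*

**Proof:** Let $P=\lceil L^2\rceil$. For $B\in[\sqrt n,n/2]$, let $w(B)$ be the number of distinct offsets in $(B/P,B]$.

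Suppose first that $(2P)^{w(B)}+1>B/100$ for every such $B$. Then $w(B)=\Omega(L/\log L)$ for each $B$. There are $\Omega(L/\log L)$ disjoint intervals of this form, and a pass with offset at most $n/2$ makes at least $n/4$ comparisons. The theorem follows in this case.

So suppose that $N=(2P)^{w(B)}+1\le B/100$ for some $B$. Cut the circle $\mathbb R/\mathbb Z$ into $2P$ equal half-open arcs. By the pigeonhole principle, there are two among the $N$ numbers $i/N$, $0\le i<N$, whose multiples by $h$ fall in a common arc for each offset $h\in(B/P,B]$. Their difference, $\psi$, satisfies $\|\psi\|\ge100/B$ and

$$\|\psi h\|<\frac1{2P}<\frac h{2B}\qquad\text{for each such }h.$$

Let $\phi=\psi+1/(2B)$. Then $\|\phi\|\ge99/B$. Also, $\{\phi h\}\le h/B$ for every offset $h>B/P$; for $h\ge B$, this is trivial.

Choose $u$ uniformly from $[0,1)$, and consider the input

$$A[y]=y/B-\{\phi y+u\},$$

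with ties broken by position. For fixed $y$ and $t$, the difference $A[y+t]-A[y]$ equals $t/B-\{\phi t\}$ with probability $1-\{\phi t\}$, and it is larger by 1 otherwise. In particular, for every $u$, the input is $h$-sorted for all offsets $h>B/P$. It stays so, by property 3 of Shell-type passes. Hence, passes with these offsets never make an exchange.

It remains to count inversions. Let $T=\lfloor B/8\rfloor\ge B/9$, and let $g$ be the number of $t\in[1,T]$ with $\|\phi t\|>1/8$. Then

$$0.7(T-g)-g\ \le\ \sum_{t=1}^T\cos(2\pi\phi t)\ \le\ \frac1{2\|\phi\|}\ \le\ 0.1\,T,$$

so $g\ge T/3$. For each of these $g$ values of $t$, we have $t/B<\{\phi t\}<7/8$. Thus, each of the at least $n/2$ pairs $(y,y+t)$ is inverted with probability at least $1/8$. So some choice of $u$ gives at least $nB/432$ inversions.

An exchange at distance at most $B/P$ removes fewer than $2B/P$ inversions. Therefore, on this input the algorithm makes at least $nP/864=\Omega(n\log^2n)$ exchanges. ∎

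## 7 Conclusion and Open Problems

Corollary 5.2 and Theorem 6.1 show that the optimal worst-case running time of a Shell-type algorithm is $\Theta(n(\log n/\log\log n)^2)$. This time is attained by a fixed, explicit sequence of bubble and insertion passes, each of which does linear work. Several questions remain:

- Can insertion passes alone achieve $o(n\log^2n)$ in the worst case? Lemma 3.4 still holds if its bubble passes are replaced by insertion passes, but we cannot bound the cost of those passes well enough.
- Can bubble or shaker passes alone achieve $o(n\log^2n)$? This would give a very simple sorting network of that size. What is missing is a data-oblivious substitute for Lemma 3.5.
- Is the extra factor of $\log\log n$ in Theorem 4.4 necessary when the offsets are non-increasing?
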